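# QUANTILE REGRESSION IN SHORT DEPENDENT PANELS VIA QUANTILE COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how short a serially dependent panel can be if the fixed effects quantile regression estimator is to be correctly centered after the usual bias correction. With $N$ individuals and $T$ periods, existing theory requires $N/T$ to be bounded. We show that $N\le T^2/(\log T)^C$ is sufficient and that the exponent 2 cannot be improved. The obstruction is arithmetic: dependence can constrain the parity of the number of negative errors, and this creates an oscillating bias of order $T^{-3/2}$. The range extends to $N\le T^3/(\log T)^C$ under an aperiodicity condition. It also extends without that condition if each individual's quantile level is slightly perturbed at random.

The main tool is a normal coupling for the sample quantile of a dependent sequence, supplemented by a local limit analysis of the ranks. It allows each fitted intercept to be treated as a normal variable.

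*Key words and phrases.* Fixed effects, incidental parameters, jackknife, local limit theorem, quantile coupling, serial dependence.

## 1. Introduction

The quantile regression model with individual effects is

$$y_{it}=\alpha_i+x_{it}^\top\beta+u_{it},\qquad P(u_{it}\le0\mid x_{it})=\tau, \tag{1}$$

for $i\le N$ and $t\le T$, with $\beta\in\mathbb R^p$ and $0<\tau<1$. The errors need not have moments. They may be serially correlated, and the regressors may include lagged responses. The standard estimator [Koenker (2004)] minimizes

$$\sum_{i,t}\rho_\tau(y_{it}-a_i-x_{it}^\top\beta^\circ)\quad\text{over }a_1,\dots,a_N,\beta^\circ, \tag{2}$$

where $\rho_\tau(u)=u\psi(u)$ and $\psi(u)=\tau-1\{u\le0\}$. Write $\hat\beta$ for the slope of any minimizer.

The estimated intercepts give $\hat\beta$ a bias of order $1/T$, while its standard deviation is of order $(NT)^{-1/2}$. In most panels $N$ is much larger than $T$. It is therefore important to know how large $N$ can be before the bias left after a correction becomes visible. For smooth criteria that bias is typically of order $T^{-2}$, which allows $N=o(T^3)$. The criterion (2) is not smooth, and the known results are far more restrictive.

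Kato, Galvao and Montes-Rojas (2012) proved asymptotic normality when $N^2(\log N)^3/T\to0$. By bounding expectations of remainders, an idea we also use, Galvao, Gu and Volgushev (2020) reached $N(\log T)^4/T\to0$ for mixing data. Galvao and Kato (2016) found the bias of a smoothed estimator when $N\asymp T$. The closest work is Chiang and Wu (2026). They obtain the bias of $\hat\beta$ itself under serial dependence and justify the half-panel jackknife, with $N/T$ bounded. See also Arellano, Higgins and Weidner (2026) and, for two-way effects, Chiang, Galvao, Wei and Wu (2026). To our knowledge, no available result for $\hat\beta$ with dependent data allows $N/T\to\infty$.

Our approach comes from Brown, Cai and Zhou (2008). For nonparametric regression with unknown noise, they bin the data, couple each bin median with a normal variable, and remove the bias of the medians by comparing half bins with whole bins. In (1) each individual is a bin and its fitted intercept is a local quantile. We compare the distribution function of this quantile directly with a normal one. This avoids the Bahadur representation, whose remainder is of order $T^{-3/4}$.

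Dependence adds a difficulty. The bias is determined by shifts of a few units in the rank of an observation, so the distribution of a count must be understood at the level of single integers. We show that the count is locally normal at all thresholds outside a set of length about $1/T$. That set is small enough to allow $N$ almost as large as $T^2$. An example shows that it can produce a real effect at $N\asymp T^2$.

Section 2 gives the coupling theorem. Section 3 describes the estimators and Section 4 states their properties. Section 5 discusses the scope of the results, and Section 6 contains the proofs.

## 2. Quantile coupling for dependent observations

If $X$ has distribution function $H$ and $Z$ is standard normal, then $H^{-1}(\Phi(Z))$ has the law of $X$. For this quantile coupling,

$$E|H^{-1}(\Phi(Z))-Z|=\int|H(z)-\Phi(z)|\,dz. \tag{3}$$

Brown, Cai and Zhou (2008) showed that, for the standardized median of $T$ independent observations, the coupling error is $O\{(1+Z^2)/\sqrt T\}$ when $|Z|\le c\sqrt T$. We need a version for one individual's time series, and we omit the index $i$. Fix $K\ge1$ and $0<\rho<1$.

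**Assumption (A1).** $|x_t|\le K$ and $(x_t,u_t)=\mathcal H(\xi_t,\xi_{t-1},\dots)$ with i.i.d. innovations $\xi_t$. If $\xi_{-k},\xi_{-k-1},\dots$ are replaced by independent copies, the change $d_k$ in $(x_0,u_0)$ satisfies $E\min(1,|d_k|)\le K\rho^k$.

**Assumption (A2).** On $|u|\le1/K$, the error $u_0$ has a conditional density $f(u\mid x)$ given $x_0=x$. This density and its first three derivatives in $u$ are bounded by $K$. Moreover,

$$f:=Ef(0\mid x_0)\ge1/K,\qquad \sigma^2:=\sum_{j\in\mathbb Z}E\psi(u_0)\psi(u_j)\ge1/K.$$

**Assumption (A3).** For each set $A\ni0$ of two or three periods, the function

$$(a,\delta)\mapsto E\Big[(1,x_0^\top)\prod_{l\in A}1\{u_l-x_l^\top\delta\le a_l\}\Big]$$

has continuous derivatives up to order three, bounded by $K$, on $|a|,|\delta|\le1/K$.

Condition (A1) is the geometric contraction condition of Wu and Shao (2004), in a form that needs no moments of $u_t$. Put

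$$\tilde x_t=x_t-E[x_0f(0\mid x_0)]/f,\qquad e_t=e_t(\delta)=u_t-\tilde x_t^\top\delta,$$

and let $L=\log T$ and $\eta=L^2/\sqrt T$. We write $\tilde O(a)$ for a quantity bounded by $CL^Ca$ for large $T$, where $C$ depends only on $K,\rho,\tau,p$.

**Theorem 1.** *Assume (1) and (A1)–(A3), and let $|\delta|\le T^{-1/2}$. Let $R$ be an integer-valued variable, independent of the data, with $ER=\tau T$ and $|R-\tau T|\le3L^4$. Delete any one of $e_1,\dots,e_T$. Let $V$ be the $R$th smallest remaining value, and let $\bar V$ be $V$ truncated to $[-\eta,\eta]$. Then $P(V\ne\bar V)=O(T^{-20})$, and $\bar V$ can be coupled with a standard normal $Z$ so that*

$$E\big|\sqrt Tf\bar V/\sigma-Z\big|=\tilde O(T^{-1/2}). \tag{4}$$

*Furthermore,*

$$E\big(\sqrt Tf\bar V/\sigma\big)^2=1+\tilde O(T^{-1}+|\delta|). \tag{5}$$

**Remark 1.** The second moment is matched more closely than (4) alone implies. The reason is that the leading correction to the normal distribution function is even.

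## 3. Methodology

### 3.1. Eliminating the intercepts

Since $\rho_\tau(e)=\max_{0\le w\le1}e(\tau-w)$, linear programming duality gives

$$Q(\delta):=\min_a\sum_t\rho_\tau(e_t-a)=\max\Big\{\sum_te_t(\tau-w_t):\ 0\le w_t\le1,\ \sum_tw_t=\tau T\Big\}.$$

The optimal weights fill the smallest residuals first. They are the rank scores used by Gutenbrunner and Jurečková (1992). With these weights let $S(\delta)=\sum_t\tilde x_t(\tau-w_t)$. Then $-S(\delta)$ is a subgradient of the convex function $Q$, and $\hat\beta-\beta$ minimizes $\sum_iQ_i(\delta)$. The summands $Q_i$ are independent, so the bias can be studied one individual at a time.

The relevant constants are

$$\Gamma=E[\tilde x_0\tilde x_0^\top f(0\mid x_0)],\qquad \Omega=\sum_jE[\tilde x_0\tilde x_j^\top\psi(u_0)\psi(u_j)],$$

$$D=E[\tilde x_0f'(0\mid x_0)],\qquad c_j=\frac1f\,\frac{d}{dv}E[\tilde x_0\psi(u_j)1\{u_0\le v\}]\Big|_{v=0},$$

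$$b=-\frac{\sigma^2D}{2f^2}-\sum_{j\ne0}c_j. \tag{6}$$

The first term of $b$ comes from the variance of the coupled normal variable. The second comes from the effect of neighboring periods on the rank of an observation. A bias of this form is known from Galvao and Kato (2016) and Chiang and Wu (2026). Our concern is the size of what remains.

### 3.2. Bias correction and jittering

Split the periods into consecutive halves of lengths $T_1=\lfloor T/2\rfloor$ and $T_2=T-T_1$, with estimators $\hat\beta_1$ and $\hat\beta_2$. The half-panel jackknife of Dhaene and Jochmans (2015) is

$$\tilde\beta=2\hat\beta-(T_1\hat\beta_1+T_2\hat\beta_2)/T.$$

We also consider a modification of (2). Let $k=\lceil L^4\rceil$. Draw $\zeta_i\sim\mathrm{Binomial}(2k,1/2)-k$ independently of each other and of the data, and use the level

$$\tau_i=\tau+\zeta_i/T$$

in place of $\tau$ for individual $i$. We call the result the *jittered* estimator. It solves a linear program of the same size as (2). In its jackknife, each half is jittered according to its own length.

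## 4. Admissible growth of the number of individuals

Throughout this section the individuals are independent, and each satisfies (1) and (A1)–(A3) with the same $K$ and $\rho$. Their laws may differ. Let $\Gamma_N,\Omega_N,b_N$ be the averages of $\Gamma_i,\Omega_i,b_i$, and put $B_N=\Gamma_N^{-1}b_N$. We assume that $N,T\to\infty$, that $\Gamma_N\to\Gamma_\infty$ with $\Gamma_\infty$ positive definite, and that $\Omega_N\to\Omega_\infty$. Set $\Sigma=\Gamma_\infty^{-1}\Omega_\infty\Gamma_\infty^{-1}$.

**Theorem 2.** *There is a constant $C_0$ such that, if $N\le T^2/(\log T)^{C_0}$, then*

$$\sqrt{NT}\,(\hat\beta-\beta-B_N/T)\Rightarrow\mathcal N(0,\Sigma),\qquad \sqrt{NT}\,(\tilde\beta-\beta)\Rightarrow\mathcal N(0,\Sigma). \tag{7}$$

To go further, let $u_t'$ be the error obtained when $\xi_0$ alone is replaced by an independent copy, and define

$$\Delta=\sum_{t\ge0}\big(1\{u_t\le0\}-1\{u_t'\le0\}\big).$$

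By (A1) and (A2), almost surely only finitely many terms are nonzero.

**Assumption (A4).** For every integer $q\ge2$, $P(q\nmid\Delta)\ge1/K$.

**Theorem 3.** *There is a constant $C_0$ such that, if $N\le T^3/(\log T)^{C_0}$, then (7) holds*

*(i) for the standard estimator, provided every individual satisfies (A4);*

*(ii) for the jittered estimator, with no further assumption.*

**Remark 2.** Consider the dynamic model $y_{it}=\alpha_i+\beta y_{i,t-1}+u_{it}$ with $|\beta|<1$ and bounded $\alpha_i$. Suppose the errors are i.i.d. with a smooth, compactly supported density that is positive at zero. Then $\Delta=1\{u_0\le0\}-1\{u_0'\le0\}$, and (A1)–(A4) hold. Formula (6) gives $B_N=-(1+\beta)E\rho_\tau(u)/(f\operatorname{Var}u)$.

The last theorem shows that (A4) cannot be dropped from Theorem 3(i), and that the exponent in Theorem 2 is exact.

**Theorem 4.** *Let $p=1$ and $\tau=1/2$. There is a process satisfying (1) and (A1)–(A3), in which any three periods are independent, with the following property. Let the individuals be independent copies of it, and let $N/T^2\to\nu\in(0,\infty)$. Then $B_N=-\pi$ and, along even $T$,*

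$$\sqrt{NT}\,(\hat\beta-\beta-B_N/T)+(-1)^{T/2}\lambda\sqrt\nu\Rightarrow\mathcal N(0,1),\qquad \lambda=\frac{\sqrt{2\pi}\,e^{-\pi}}{256}.$$

*Along multiples of 8,*

$$\sqrt{NT}\,(\tilde\beta-\beta)\Rightarrow\mathcal N\big(2(\sqrt2-1)\lambda\sqrt\nu,\ 1\big).$$

## 5. Further discussion

The term of order $T^{-3/2}$ in Theorem 4 changes sign with $T$ modulo 4. Thus the bias of $\hat\beta$ need not have an expansion in powers of $1/T$, even when the one-, two- and three-period distributions are smooth near the quantile. Jittering works because it averages over ranks, which suppresses the frequencies responsible for the oscillation. The example was chosen for ease of calculation, and we have not tried to make $\lambda$ large.

The results leave a logarithmic gap near $N=T^2$. We do not claim that $T^3$ is a limit for other estimators. We assume geometric decay of dependence, whereas Chiang and Wu (2026) also allow polynomial decay when $N/T$ is bounded. Time effects are not covered.

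## 6. Proofs

We first prove two propositions about a single individual, then Theorems 2–4, and finally Theorem 1. The proof of Theorem 1 uses only Lemmas 1–3. All bounds are for large $T$. A quantity is *negligible* if it is $O(T^{-20})$. Such errors are multiplied by at most $T^3$ below and are usually omitted.

### 6.1. Preparatory results

Fix $|\delta|\le T^{-1/2}$, and put

$$\epsilon=T^{-1}+|\delta|,\qquad \theta_0=L^3/\sqrt T,\qquad m=\lceil100L/\log(1/\rho)\rceil.$$

Let $F(v)=P(e_0\le v)$ and $M(v)=E\tilde x_0(1\{e_0\le v\}-\tau)$. Since $E[\tilde x_0f(0\mid x_0)]=0$, Assumption (A2) gives

$$F(v)=\tau+fv+f_1v^2/2+O(|v|^3+|v||\delta|+|\delta|^2), \tag{8}$$

$$M(0)=\Gamma\delta+O(|\delta|^2),\qquad M'(0)=O(|\delta|),\qquad M''(0)=D+O(|\delta|), \tag{9}$$

where $f_1=Ef'(0\mid x_0)$. The function $M$ has four bounded derivatives near zero.

Resampling the innovations that lie $j$ or more periods back changes $\psi(u_t)$, $\tilde x_t\psi(u_t)$ and $\tilde x_t1\{0<u_t\le h\}$ by $O(\rho^{j/2})$ in $L^1$, uniformly in small $h$. Hence the terms defining $\sigma^2$ and $\Omega$ are $O(\rho^{|j|/2})$. By (A3),

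$$fc_j=h^{-1}E[\tilde x_0\psi(u_j)1\{0<u_0\le h\}]+O(h)=O(\rho^{|j|/2}/h+h),$$

so $c_j=O(\rho^{|j|/4})$.

**Finite memory.** Define $(x_t^*,u_t^*)$ by keeping $\xi_t,\dots,\xi_{t-m+1}$ and replacing all earlier innovations by a fresh independent sequence, one for each $t$. Attach that sequence to $\xi_t$ to form an i.i.d. sequence $\xi_t^*$. The starred process has the original one-period law, and its value at $t$ depends only on $\xi^*_{t-m+1},\dots,\xi_t^*$. By (A1), it is within $T^{-50}$ of $(x_t,u_t)$ with probability $1-O(T^{-50})$.

Single residuals and pairs of residuals have bounded densities near zero. Therefore starring changes by $O(T^{-40})$ the expectation of a product of boundedly many factors $\tilde x_t$ and $1\{e_s\le v\}$, $|v|\le\eta$. The same is true if $v$ is replaced by $e_t$ and the product includes $g(e_t)1\{|e_t|\le\eta\}$, where $g$ is bounded with Lipschitz constant at most $T$. We call this the *transfer bound*.

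Fix a period $t$. Let $\mathcal F_t=\sigma(\xi^*_{t-m+1},\dots,\xi_t^*)$ and $Y(v)=\#\{s\ne t:e_s^*\le v\}$. Groups of starred observations at distance at least $m$ are independent, both unconditionally and given $\mathcal F_t$. The standard estimator is included below by setting $\zeta=0$.

**Lemma 1.** *Outside an event of negligible probability,*

$$Y(-\eta)<\tau T-4L^4\quad\text{and}\quad Y(\eta)>\tau T+4L^4.$$

*This also holds conditionally on $\mathcal F_t$. Outside an event of negligible probability, the optimal weights of the original sample are $w_t=\min\{1,(\tau T+\zeta-Y(e_t^*))_+\}$ for all $t$.*

*Proof.* By (8), $EY(\pm\eta)-\tau T\sim\pm Tf\eta$. Conditioning on $\mathcal F_t$ changes the mean by at most $2m$. Split the sum into residue classes modulo $m$ and apply Hoeffding's inequality to each. The failure probability is $O(me^{-cL^3})$.

Outside a further negligible event, all starred residuals are within $CT^{-50}$ of the original ones, and no two original residuals in $[-2\eta,2\eta]$ are within $2CT^{-50}$ of each other. Ties and changes of order then occur only among residuals below $-3\eta/2$ or among those above $3\eta/2$. These residuals have weights 1 and 0, respectively, in both samples. ∎

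We now work with the starred process and omit the stars. Let $R$ be as in Theorem 1. For the estimators we take $R=\lfloor\tau T+U\rfloor+\zeta$ with an independent uniform $U$ on $[0,1]$, so that

$$P(y<R\mid\zeta)=\min\{1,(\tau T+\zeta-y)_+\}\quad\text{for integers }y.$$

Define

$$G(v)=P(Y(v)<R)=P(V>v),\qquad G_t(v)=P(Y(v)<R\mid\mathcal F_t).$$

Let $\varphi(\theta,v)$ be the characteristic function of $X(v)=Y(v)-\tau T+1/2$, and let $\varphi_t$ be its conditional version given $\mathcal F_t$. Put $r(\theta)=Ee^{-i\theta(R-\tau T)}=1+\tilde O(\theta^2)$.

For half-integers $j$, $\operatorname{sign}j=\pi^{-1}\int_0^\pi\sin(j\theta)/\sin(\theta/2)\,d\theta$. Hence

$$G=\tfrac12-I[\varphi]-J[\varphi],\qquad G_t=\tfrac12-I[\varphi_t]-J[\varphi_t], \tag{10}$$

where $I[\varphi]$ and $J[\varphi]$ are the integrals of $\operatorname{Im}\{r\varphi\}/\{2\pi\sin(\theta/2)\}$ over $(0,\theta_0]$ and $(\theta_0,\pi]$, respectively.

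The next lemma controls $J$. Conditioning on all but a spaced set of innovations is a familiar device; see Götze and Hipp (1983) and Jirak (2016). The additional point here is that two distant thresholds cannot both give a periodic count.

**Lemma 2.** *There are nonrandom sets $\mathcal E\subset[-\eta,\eta]$ and $\Theta\subset[\pi/m,\pi]$, of measures $\tilde O(T^{-1})$ and $\tilde O(T^{-1/2})$, with the following property. For $|v|\le\eta$ and $\theta_0<\theta\le\pi$, both $\varphi_t(\theta,v)$ and $\varphi(\theta,v)$ are negligible unless $v\in\mathcal E$ and $\theta\in\Theta$. Under (A4), $\mathcal E$ is empty. In particular,*

$$|J[\varphi_t](v)|+|J[\varphi](v)|\le\tilde O(T^{-1/2})1\{v\in\mathcal E\}+O(T^{-20}). \tag{11}$$

*Proof.* Let $\Delta(v)$ be the change in $\sum_{s=0}^{m-1}1\{e_s\le v\}$ when $\xi_0^*$ is resampled. Thus $|\Delta(v)|\le m$.

Choose at least $cT/m$ periods in $[1,T-m]$, at least $2m$ apart and at least $3m$ from $t$. Given all other innovations, $Y(v)$ is a constant plus a sum of independent terms, one for each chosen period. The moduli of their conditional characteristic functions are independent of each other and of $\mathcal F_t$. Each has mean square $E\cos\theta\Delta(v)$. Therefore

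$$|\varphi_t(\theta,v)|\le\exp\{-cTm^{-1}E[1-\cos\theta\Delta(v)]\}. \tag{12}$$

The same bound follows for $\varphi$.

Apply the Efron–Stein inequality to a long sum and divide by its length. For bounded $g$, this bounds $\sum_j\operatorname{Cov}(g(e_0),g(e_j))$ by half the mean square change of $\sum_{s=0}^{m-1}g(e_s)$ under resampling of $\xi_0^*$. We use this inequality twice.

First take $g=1_{(-\infty,v]}$. The sum of covariances is $\sigma^2+\tilde O(\eta)$, so $E\Delta(v)^2\ge\sigma^2$. Hence $P(|\Delta(v)|=d)\ge\sigma^2/m^3$ for some integer $1\le d\le m$. For any such $d$, (12) gives

$$|\varphi_t(\theta,v)|\le e^{-cL^2}\quad\text{if }\operatorname{dist}(\theta,2\pi\mathbb Z/d)>\theta_0. \tag{13}$$

Let $\Theta$ consist of the points of $(\theta_0,\pi]$ within $\theta_0$ of some $2\pi a/q$, where $1\le a<q\le m$ and $a,q$ are coprime. By (13), only $\theta\in\Theta$ remain to be considered.

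Next take $g=1_{(v,v']}$, with $v,v'\in[-\eta,\eta]$ and $\ell=v'-v\ge1/T$. Write $\pi_\ell=F(v')-F(v)\sim f\ell$. The sum of covariances is at least $\pi_\ell-2m\pi_\ell^2$. Thus $A=\Delta(v')-\Delta(v)$ satisfies $EA^2\ge(2-o(1))f\ell$.

The event $|A|\ge2$ requires two residuals in $(v,v']$ in one of the two versions of the sample. By (A3) and the transfer bound, it has probability $O(m^2\ell^2)$. Since $|A|\le m$,

$$P(|A|=1)\ge EA^2-m^2P(|A|\ge2)\ge f\ell. \tag{14}$$

Define

$$\mathcal E_q=\{v\in[-\eta,\eta]:P(q\nmid\Delta(v))\le L^6/T\},\qquad \mathcal E=\bigcup_{q=2}^m\mathcal E_q.$$

If $|A|=1$, then $q$ fails to divide at least one of $\Delta(v)$ and $\Delta(v')$. By (14), each $\mathcal E_q$ has diameter $O(L^6/T)$. This gives the bound on the measure of $\mathcal E$.

Suppose $\theta$ is within $\theta_0$ of $2\pi a/q$ and $v\notin\mathcal E_q$. On the event $q\nmid\Delta(v)$, the distance from $\theta\Delta(v)$ to $2\pi\mathbb Z$ is at least $2\pi/q-m\theta_0\ge\pi/m$. Then (12) is at most $e^{-cL^3}$, as required.

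Finally, $P(\Delta(v)\ne\Delta)=\tilde O(\eta)$. Indeed, apart from a negligible event, the two can differ only if some $u_s$ or $u_s'$ with $0\le s<m$ is within $C\eta$ of zero. So (A4) makes $\mathcal E$ empty. ∎

For small frequencies, set $\varphi^0(\theta,v)=\exp(i\theta Tfv-\theta^2T\sigma^2/2)$ and

$$\mu(v)=E[Y(v)\mid\mathcal F_t]-EY(v),$$

$$\omega(v)=E[(Y(v)-EY(v))^2\mid\mathcal F_t]-\operatorname{Var}Y(v).$$

**Lemma 3.** *For $|v|\le\eta$ and $0<\theta\le\theta_0$, we have $\mu,\omega=\tilde O(1)$ and*

$$\varphi=\varphi^0(1+P)+\tilde O(\theta\sqrt T\epsilon), \tag{15}$$

$$\varphi_t=\varphi\,(1+i\theta\mu-\theta^2\omega/2)+\tilde O(\theta^3). \tag{16}$$

*Here $P=P(\theta,v)=\tilde O(\theta)$ is a polynomial with $P(\theta,-v)=-\overline{P(\theta,v)}$. Consequently, as functions of $v$, $\operatorname{Im}(\varphi^0P)$ is even, while $\operatorname{Re}(\varphi^0P)$ and $\operatorname{Im}\varphi^0$ are odd.*

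*Proof.* We use the following bound of Féray, Méliot and Nikeghbali (2016, Chapter 9). For a sum of $n$ variables bounded by 1, with a dependency graph of maximal degree $d$, the $j$th cumulant is at most $2^{j-1}j^{j-2}n(d+1)^{j-1}$ in absolute value.

Here $d+1\le2m$. So the cumulant series for $\log\varphi$ and $\log\varphi_t$ converge on $|\theta|\le\theta_0$, and their tails from order $j$ onward are $\tilde O(T\theta^j)$ for $j=4,5$.

Let $\kappa_j(v)$ be the cumulants of $X(v)$. By (8),

$$\kappa_1=Tfv+a_1(v)+\tilde O(\sqrt T\epsilon),\qquad a_1(v)=Tf_1v^2/2+1/2-\tau.$$

Expand each of the $2m-1$ autocovariances in $(v,\delta)$, using (A2), (A3) and the transfer bound. This gives

$$\kappa_2=T\sigma^2+a_2Tv+\tilde O(T\epsilon),$$

with a constant $a_2=\tilde O(1)$. The third cumulant is a sum of $O(Tm^2)$ nonzero joint cumulants, each of which changes by $O(\eta)$ as $v$ varies. So $\kappa_3(v)=\kappa_3(0)+\tilde O(\sqrt T)$ and $\kappa_3(0)=\tilde O(T)$. Exponentiating gives (15) with

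$$P=i\theta a_1(v)-\theta^2a_2Tv/2-i\theta^3\kappa_3(0)/6.$$

A joint cumulant vanishes if its periods split into two groups at distance at least $m$. It is unchanged by conditioning if none of its periods lies within distance $m-1$ of $t$. For $j\le4$, the conditional and unconditional cumulants therefore differ by $O(m^j)$. The first difference is $\mu$ and the second is $\omega-\mu^2$. Since $T\theta^5=\tilde O(\theta^3)$, exponentiating the difference of the two series gives (16). ∎

**Proposition 1.** *For the standard and the jittered criteria,*

$$ES(\delta)=-T\Gamma\delta+b+\mathcal R(\delta)+\tilde O(T^{-1}+T|\delta|^2),$$

*where*

$$\mathcal R(\delta)=\sum_{t=1}^TE\big[\tilde x_t1\{|e_t|\le\eta\}J[\varphi_t](e_t)\big]. \tag{17}$$

*Always $\mathcal R(\delta)=\tilde O(T^{-1/2})$. Under (A4), or with jittering, $\mathcal R(\delta)=O(T^{-1})$.*

*Proof.* By Lemma 1 and $E\zeta=0$, $ES(\delta)$ is the sum over $t$ of

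$$E\tilde x_t(\tau-G_t(e_t))=E\tilde x_t(\tau-G(e_t))-E\tilde x_t(G_t-G)(e_t). \tag{18}$$

*Step 1: the coupled quantile.* The first term on the right is $-EM(V)$, up to a negligible error. Theorem 1, whose proof applies to the starred process, gives

$$E\bar V=\tilde O(T^{-1}),\qquad E\bar V^3=\tilde O(T^{-2}),\qquad E\bar V^2=\frac{\sigma^2}{Tf^2}+\tilde O(\epsilon/T).$$

The first two bounds follow from (4), the symmetry of $Z$, and $|\bar V|\le\eta$. Expanding $M$ to third order and using (9),

$$-EM(V)=-\Gamma\delta-\frac{\sigma^2D}{2Tf^2}+\tilde O(|\delta|^2+\epsilon/T). \tag{19}$$

*Step 2: small frequencies.* By Lemma 1 and monotonicity, $G_t-G$ is negligible outside $[-\eta,\eta]$. Inside this interval, use (10). Since $r(\theta)/\{2\sin(\theta/2)\}=1/\theta+\tilde O(\theta)$, Lemma 3 gives

$$I[\varphi_t]-I[\varphi]=\mu\,(p_0+p_1)+\omega\,p_2+\tilde O(T^{-1/2}\epsilon), \tag{20}$$

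where

$$p_0(v)=\frac{\Phi'(\sqrt Tfv/\sigma)}{\sigma\sqrt T},\qquad p_1=\frac1\pi\int_0^{\theta_0}\operatorname{Re}(\varphi^0P)\,d\theta,\qquad p_2=-\frac1{2\pi}\int_0^{\theta_0}\theta\operatorname{Im}\varphi^0\,d\theta.$$

The functions $p_1$ and $p_2$ are odd and of size $\tilde O(1/T)$. All three functions have Lipschitz constants $\tilde O(1)$.

Let $g$ be any of them. By the transfer bound and (A3),

$$E[\tilde x_t\mu(e_t)g(e_t)1\{|e_t|\le\eta\}]=\int_{-\eta}^\eta k_1(v)g(v)\,dv,$$

with

$$k_1(v)=\sum_j\Big\{\partial_aE[\tilde x_01\{e_0\le a,\ e_j\le v\}]\big|_{a=v}-F(v)M'(v)\Big\}.$$

The expectations in $k_1$ refer to the original process, and the sum is over $0<|j|<m$ with $1\le t+j\le T$. By (A3), $k_1$ and its first two derivatives are $\tilde O(1)$, and $k_1(0)=-f\sum_jc_j+\tilde O(|\delta|)$.

Similarly, $\omega$ is a sum over pairs of periods at distance less than $2m$ from $t$; all other pairs contribute zero. The same identity therefore holds with $\omega$ in place of $\mu$ and a function $k_2$ in place of $k_1$. Each term of $k_2$ involves at most three periods, so $k_2$ has Lipschitz constant $\tilde O(1)$ by (A3).

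The function $p_0$ is even, with integral $1/(Tf)$ up to a negligible error. Using the parities of $p_0,p_1,p_2$, we get

$$\int_{-\eta}^\eta k_1p_0=\frac{k_1(0)}{Tf}+\tilde O(T^{-2}),\qquad \int_{-\eta}^\eta k_1p_1=\tilde O(T^{-2}),\qquad \int_{-\eta}^\eta k_2p_2=\tilde O(T^{-2}).$$

Since $P(|e_t|\le\eta)=O(\eta)$, the contribution of (20) to (18) is

$$-T^{-1}\sum_jc_j+\tilde O(\epsilon/T). \tag{21}$$

*Step 3: large frequencies.* The remaining contribution to (18) is the $t$th term of (17), minus $\int_{-\eta}^\eta M'(v)J[\varphi](v)\,dv$. This integral is $\tilde O(T^{-2})$, by (11) and $M'=O(\eta)$.

Now sum over $t$. The geometric decay of $c_j$ shows that the first terms in (21) add up to $-\sum_{j\ne0}c_j+O(1/T)$. Together with (19) and $|\delta|\le T^{-1}+T|\delta|^2$, this proves the expansion.

By (11), each term of (17) is $\tilde O(T^{-3/2})$. Each is negligible when $\mathcal E$ is empty. With jittering, $|r(\theta)|\le\cos^{2k}(\theta/2)\le e^{-cL^2}$ on $\Theta$, so each term is again negligible. ∎

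**Proposition 2.** *Let $S^0=\sum_t\tilde x_t\psi(u_t)$. For both criteria, $E|S(\delta)-S^0+T\Gamma\delta|^2=\tilde O(\sqrt T)$.*

*Proof.* Put $W(v)=\sum_t\tilde x_t(1\{e_t\le v\}-1\{u_t\le0\})$. By Lemma 1, outside a negligible event, $S(\delta)-S^0=-W(\hat v)+\tilde O(1)$ for an order statistic $\hat v\in[-\eta,\eta]$. On this interval, (9) gives $EW(v)=TM(v)=T\Gamma\delta+\tilde O(1)$.

Each summand of $W(v)$ is bounded and is nonzero with probability $O(\eta)$. Apply Bernstein's inequality to the residue classes modulo $m$, at all points of a grid of mesh $1/T$. Outside a negligible event, $|W-EW|=\tilde O(T^{1/4})$ on the grid. The same inequality shows that every grid cell contains $\tilde O(1)$ residuals, so the bound extends to the whole interval. On the exceptional event the quantity of interest is $O(T)$. ∎

### 6.2. Admissible growth: Proofs of Theorems 2 and 3

Return to the original observations. For fixed $h\in\mathbb R^p$, put $\delta_h=B_N/T+h/\sqrt{NT}$. Eventually $|\delta_h|\le T^{-1/2}$. Define

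$$\Lambda(h)=\sum_i\{Q_i(\delta_h)-Q_i(\delta_0)\},\qquad \mathcal S(h)=\frac{\sum_iS_i(\delta_h)}{\sqrt{NT}},\qquad U_N=\frac{\sum_iS_i^0}{\sqrt{NT}}.$$

By Proposition 2 and independence of the individuals, $\mathcal S(h)-U_N$ has variance $\tilde O(T^{-1/2})$. Since $EU_N=0$, Proposition 1 gives

$$\mathcal S(h)=U_N-\Gamma_Nh+s_N(h)+\tilde O\big(\sqrt{N/T^3}+(NT)^{-1/2}\big)+o_P(1), \tag{22}$$

where $s_N(h)=(NT)^{-1/2}\sum_i\mathcal R_i(\delta_h)$. In general $s_N(h)=\tilde O(\sqrt N/T)$. In the two cases of Theorem 3, $s_N(h)=O(\sqrt{N/T^3})$. If $C_0$ is large enough, all these error terms tend to zero under the stated conditions.

We next check that $U_N\Rightarrow\mathcal N(0,\Omega_\infty)$. The covariance of $S_i^0/\sqrt T$ is $\Omega_i+O(1/T)$. Decompose $\tilde x_{it}\psi(u_{it})$ into martingale differences with respect to the innovations. The term at lag $j$ has $L^4$ norm $O(\rho^{j/8})$. Burkholder's inequality at each lag gives $E|S_i^0|^4=O(T^2)$, and Lyapunov's theorem applies.

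For later use, suppose more generally that $s_N(h)=s_N+o(1)$, where $s_N$ is bounded and does not depend on $h$. Since $-\mathcal S$ is a subgradient of $\Lambda$, for every integer $n\ge1$,

$$-\frac1n\sum_{j=0}^{n-1}h^\top\mathcal S(jh/n)\le\Lambda(h)\le-\frac1n\sum_{j=1}^{n}h^\top\mathcal S(jh/n).$$

Insert (22), pass to the limit with $n$ fixed, and then let $n\to\infty$. We obtain

$$\Lambda(h)=-h^\top(U_N+s_N)+\tfrac12h^\top\Gamma_\infty h+o_P(1)\quad\text{for each }h.$$

We now use the Basic Corollary of Hjort and Pollard (1993). It states that if convex random functions equal $\frac12h^\top Ah-h^\top U_n+o_P(1)$ for each $h$, with $A$ positive definite and $U_n$ tight, then their minimizers equal $A^{-1}U_n+o_P(1)$. Hence

$$\sqrt{NT}\,(\hat\beta-\beta-B_N/T)=\Gamma_\infty^{-1}(U_N+s_N)+o_P(1). \tag{23}$$

With $s_N=0$ this proves the first part of (7). Apply (23) also to the two half panels, enlarging $C_0$ if necessary. The average $(T_1\hat\beta_1+T_2\hat\beta_2)/T$ has the same linear term as $\hat\beta$, and its bias term is $2B_N/T$. The second part of (7) follows. ∎

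### 6.3. Sharpness: Proof of Theorem 4

**The process.** Let $a_t\in\{0,1\}$ and $g_t^0\in\{-1,1\}$ be independent fair coins. Call $t$ a *cut* if $a_t=1$ and $a_{t-1}=a_{t-2}=a_{t-3}=0$. Cuts have probability $1/16$ and are at least four periods apart. Put $g_t=1$ at cuts and $g_t=g_t^0$ elsewhere, and define signs $\varsigma_t=g_{t-1}g_t$. Hiding parity constraints from low-order marginals is a known idea; compare Bradley and Pruss (2009).

Let $(x,u)$ have the following law: $x=\pm1$ with equal probabilities, and

$$f(u\mid x)=\tfrac12(1+x\sin2\pi u),\qquad |u|\le1.$$

Given the signs, draw the pairs $(x_t,u_t)$ independently from the law of $(x,u)$ conditioned on $\operatorname{sign}u=\varsigma_t$.

The product of the signs over a run of consecutive periods is the product of two end values of $g$. If the run has length at most three, these ends cannot both be cuts. It follows that every product of one, two or three distinct signs has mean zero. Thus any three pairs $(x_t,u_t)$ are independent copies of $(x,u)$.

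The process depends on only five consecutive innovations, so it coincides with its starred version. Model (1) and Assumptions (A1)–(A3) hold, with

$$\tilde x_t=x_t,\quad f=\Gamma=\tfrac12,\quad \sigma^2=\Omega=\tfrac14,\quad D=\pi,\quad c_j=0.$$

Hence $B_N=-\pi$ and $\Sigma=1$.

**The remainder.** We claim that, for even $T$ and $|\delta|\le T^{-1/2}$,

$$\mathcal R(\delta)=\frac{(-1)^{T/2}}{256\sqrt{2\pi}}\sqrt T\,\delta\,e^{-T|\delta|}+\tilde O(T^{-1}). \tag{24}$$

Here $R=T/2$ and $r(\theta)=1$. The $t$th term of (17) is therefore

$$\frac1{2\pi}\int_{\theta_0}^\pi\frac{\operatorname{Im}E[x_t1\{|e_t|\le\eta\}e^{i\theta X(e_t)}]}{\sin(\theta/2)}\,d\theta. \tag{25}$$

Terms with $t$ within ten periods of either end contribute $\tilde O(T^{-3/2})$ and may be ignored.

With positive probability, resampling the innovation at time zero flips exactly two signs, and these signs are equal. So $P(|\Delta(v)|=2)$ is bounded below for $|v|\le\eta$. By (13), we may restrict (25) to $\theta=\pi-\vartheta$ with $0\le\vartheta\le\theta_0$.

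Write $Y(v)=Y^0+\sum_{s\ne t}d_s$, where

$$Y^0=\#\{s\ne t:u_s\le0\},\qquad d_s=1\{e_s\le v\}-1\{u_s\le0\}.$$

Given all the signs and $(x_t,u_t)$, the $d_s$ are independent. Put $q_\pm=P(d_s\ne0\mid\varsigma_s=\pm1)$. Then

$$q_++q_-=E|v+x\delta|\,(1+O(\eta))=\max(|v|,|\delta|)(1+O(\eta)),$$

$$E[e^{i\theta d_s}\mid\varsigma_s=\pm1]=1-q_\pm(1-e^{\pm i\theta})=\exp\{-2q_\pm(1+\tilde O(T^{-1/2}))\}.$$

Outside a negligible event, each sign occurs $T/2+\tilde O(\sqrt T)$ times. The conditional expectation of $\exp(i\theta\sum_sd_s)$ then equals

$$w(v)+\tilde O(T^{-1/2})\,w(v)^{1/2},\qquad w(v)=e^{-T\max(|v|,|\delta|)}. \tag{26}$$

Note that $\int w^{1/2}=O(1/T)$.

The signs telescope, so $(-1)^{Y^0}=\varsigma_tg_0g_T$. With $Y^c=Y^0-(T-1)/2$, this gives

$$e^{i\theta Y^c}=i(-1)^{T/2}\varsigma_tg_0g_Te^{-i\vartheta Y^c}.$$

Remove from $Y^c$ the boundedly many centered terms near $0$, $t$ and $T$. This changes $e^{-i\vartheta Y^c}$ by $O(\vartheta)$. The remaining sum, $g_0$, $g_T$ and $(x_t,u_t)$ are mutually independent. The sum has mean zero and variance $T/4+O(1)$, and $Eg_0=1/16$. The cumulant bound used in Lemma 3 now gives

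$$E[g_0g_Te^{-i\vartheta Y^c}\mid x_t,u_t]=e^{-T\vartheta^2/8}/256+\tilde O(T^{-1/2}). \tag{27}$$

Finally, $\varsigma_t=\operatorname{sign}(e_t+x_t\delta)$. Given $x_t$, the density of $e_t$ on $[-\eta,\eta]$ is $\frac12+O(\eta)$. Hence

$$E[x_t\varsigma_tw(e_t)1\{|e_t|\le\eta\}]=\frac14\int\{\operatorname{sign}(v+\delta)-\operatorname{sign}(v-\delta)\}w(v)\,dv+\tilde O(T^{-3/2}),$$

and the first term on the right is $\delta e^{-T|\delta|}$.

Combining this with (26) and (27), the numerator in (25) is

$$(-1)^{T/2}e^{-T\vartheta^2/8}\,\delta e^{-T|\delta|}/256+\tilde O(T^{-3/2}).$$

We have $\sin(\theta/2)=1+O(\theta_0^2)$ and $\int_0^\infty e^{-T\vartheta^2/8}d\vartheta=\sqrt{2\pi/T}$. Integrating over $\vartheta$ and summing over $t$ proves (24).

**Conclusion.** If $N/T^2\to\nu\in(0,\infty)$, then $T\delta_h\to-\pi$ for each $h$. By (24),

$$s_N(h)=-(-1)^{T/2}\lambda\sqrt\nu/2+o(1).$$

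Since $\Gamma=1/2$, the first assertion follows from (23).

If $T$ is a multiple of 8, each half panel has length divisible by 4, and its value of $\nu$ is four times as large. On the scale $\sqrt{NT}$, its shift is therefore $-2\sqrt2\,\lambda\sqrt\nu$. The shift of the jackknife is $-2\lambda\sqrt\nu+2\sqrt2\,\lambda\sqrt\nu$, as claimed. ∎

### 6.4. Proof of Theorem 1

Outside a negligible event, the order statistics of the original and starred samples differ by $O(T^{-50})$. It therefore suffices to treat the starred process. The bound on $P(V\ne\bar V)$ follows from Lemma 1; its argument applies equally with $\eta/2$ in place of $\eta$, which covers the original sample.

Insert (15) into (10). The inversion formula for the normal law gives

$$\frac1\pi\int_0^\infty\frac{\operatorname{Im}\varphi^0}{\theta}\,d\theta=\Phi(\sqrt Tfv/\sigma)-\frac12,$$

and the part of this integral beyond $\theta_0$ is negligible. Thus, for $|v|\le\eta$,

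$$G(v)=1-\Phi(\sqrt Tfv/\sigma)-g_1(v)+g_2(v), \tag{28}$$

where

$$g_1(v)=\frac1\pi\int_0^{\theta_0}\frac{\operatorname{Im}(\varphi^0P)}{\theta}\,d\theta,\qquad g_2(v)=-J[\varphi](v)+\tilde O(\epsilon).$$

By Lemma 3, $g_1$ is even and of size $\tilde O(T^{-1/2})$. By (11),

$$\int_{-\eta}^\eta|g_2|=\tilde O(T^{-3/2}+\eta\epsilon)=\tilde O(\eta\epsilon).$$

Change variables to $z=\sqrt Tfv/\sigma$ in (28). The normal tails beyond the image of $[-\eta,\eta]$ are negligible. So the distribution function of $\sqrt Tf\bar V/\sigma$ is within $\tilde O(T^{-1/2})$ of $\Phi$ in $L^1$, and (4) follows from (3).

For (5), write

$$E\bar V^2=\int_{-\eta}^\eta2v\,\big(G(v)-1\{v<0\}\big)\,dv.$$

The normal term in (28) contributes $\sigma^2/(Tf^2)$, up to a negligible error. The even function $g_1$ contributes zero, and $g_2$ contributes $\tilde O(\epsilon/T)$. This proves (5). ∎

## References

Arellano, M., Higgins, A. and Weidner, M. (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

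Bradley, R. C. and Pruss, A. R. (2009). A strictly stationary, N-tuplewise independent counterexample to the central limit theorem. *Stochastic Process. Appl.* **119** 3300–3318.

Brown, L. D., Cai, T. T. and Zhou, H. H. (2008). Robust nonparametric estimation via wavelet median regression. *Ann. Statist.* **36** 2055–2084.

Chiang, H. D., Galvao, A. F., Wei, C.-M. and Wu, W. B. (2026). Two-way fixed-effects panel quantile regression. arXiv:2611.35144.

Chiang, H. D. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. *Rev. Econ. Stud.* **82** 991–1030.

Féray, V., Méliot, P.-L. and Nikeghbali, A. (2016). *Mod-φ Convergence: Normality Zones and Precise Deviations*. Springer.

Galvao, A. F., Gu, J. and Volgushev, S. (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. *J. Econometrics* **218** 178–215.

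Galvao, A. F. and Kato, K. (2016). Smoothed quantile regression for panel data. *J. Econometrics* **193** 92–112.

Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

Gutenbrunner, C. and Jurečková, J. (1992). Regression rank scores and regression quantiles. *Ann. Statist.* **20** 305–330.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report; arXiv:1107.3806.

Jirak, M. (2016). Berry–Esseen theorems under weak dependence. *Ann. Probab.* **44** 2024–2063.

Kato, K., Galvao, A. F. and Montes-Rojas, G. V. (2012). Asymptotics for panel quantile regression models with individual effects. *J. Econometrics* **170** 76–91.

Koenker, R. (2004). Quantile regression for longitudinal data. *J. Multivariate Anal.* **91** 74–89.

Wu, W. B. and Shao, X. (2004). Limit theorems for iterated random functions. *J. Appl. Probab.* **41** 425–436.
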